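\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amscd,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\newcommand{\Mod}{\mbox{\rm Mod-}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\RH}{\mathbb{R}H}
\newcommand{\LG}{\mathbb{L}G}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
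\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}
\title[A short proof of the tilting equivalences]{A short proof of the
equivalences induced by an infinitely generated tilting module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 16D90, 16E35, 18G80.
\protect\newline Key words: good tilting module, Tilting Theorem, derived
category.}

\begin{abstract}
We give short, self-contained proofs of Bazzoni's versions of the theorems
of Happel and of Brenner and Butler for a good $1$-tilting module $T$ over
an arbitrary ring $R$. The full faithfulness of $\mathbb{R}\Hom_R(T,-)$
comes from one application of the five lemma. The two equivalences between
classes of modules then follow together, by examining the cone of the unit.
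\end{abstract}
\maketitle

\section{Introduction}

The Tilting Theorem of Brenner and Butler~\cite{BB} attaches to a finitely
generated tilting module over an artin algebra two equivalences between
classes of modules, one given by $\Hom$ and one by $\Ext^1$.
Happel~\cite{H} showed that both come from a single equivalence of derived
categories. Colby and Fuller~\cite{CF} extended the Tilting Theorem to
finitely presented tilting modules over any ring.

For infinitely generated modules, the first example was worked out by
Facchini~\cite{F1}, \cite{F2} over commutative domains. General results
were later obtained by Colpi and Trlifaj~\cite{CT} and by Gregorio and
Tonolo~\cite{GT}.

Bazzoni~\cite{B} proved the following two theorems. Let $T$ be a
$1$-tilting right $R$-module, suitably chosen in its equivalence class, and
put $S=\End_R(T)$, $H=\Hom_R(T,-)$ and $G=-\otimes_ST$. First, the counit
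$\LG\circ\RH\to\Id$ is invertible, so that the unbounded derived category
$\D(R)$ is equivalent to $\D(S)/\Ker\LG$. Secondly, $\Hom_R(T,-)$ and
$\Ext^1_R(T,-)$ identify the two classes of the tilting torsion pair with
explicit subclasses of a perpendicular category $\M\subseteq\Mod S$.

The shortest earlier proofs of the first theorem known to us are of two
kinds. Bazzoni, Mantese and Tonolo~\cite{BMT}, who also treat $n$-tilting
modules, take from Miyashita~\cite{Mi} that $H(I)$ is $G$-acyclic and that
$GH(I)\cong I$ for every injective module $I$. They then use that $\LG$ can
be computed on unbounded complexes of $G$-acyclic modules, which depends on
the finite flat dimension of ${}_ST$. Breaz and Modoi~\cite[Section~2]{BM}
work with dg algebras, as do Yang~\cite{Y} and Nicol\'as and
Saor\'{\i}n~\cite{NS}. They show that ${}_ST$ is compact and that
$R\cong\mathbb{R}\Hom_S(T,T)$, prove a derived Ext--Tor formula, and
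identify the resulting isomorphism with the counit.

The proof given here needs none of these intermediate results. Let $I$ be a
$K$-injective complex and $\pi\colon P\to H(I)$ a $K$-projective
resolution. Composition of homomorphisms gives chain maps
\[P\otimes_S\Hom_R(X,T)\longrightarrow\Hom_R(X,I),\qquad X\in\Mod R.\]
For $X=T$ this map is $\pi$, and for $X=R$ it is the counit. The five lemma
leads from the first case to the second (Lemma~\ref{L:counit}).

In~\cite{B} the two equivalences of the second theorem are treated
separately, and their main steps are referred to Facchini's papers.
In~\cite{BMT} they are deduced from the first theorem, but with $\M$
replaced by the orthogonal of $\Ker\LG$ in $\D(S)$. We follow the latter
route and recover $\M$ itself. The cone of the unit at an $S$-module has
only two cohomology modules, and the two conditions defining $\M$ are what
is needed to make this cone vanish (Proposition~\ref{P:unit}).

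Only the arrangement of the proofs is claimed as new. Passing a natural
isomorphism from $T$ to $R$ along a coresolution is a standard device, used
for instance in~\cite{Mi}, \cite{BMT} and~\cite{BM}, and the map above is a
chain-level relative of the Ext--Tor map of~\cite{BM}. The saving comes
from applying the device once, directly to $\pi$. The use of the cone of
the unit is standard in Bousfield localization. Results close to
Proposition~\ref{P:unit} are the description of $\Ker\LG$ by Chen and
Xi~\cite[Proposition~4.6]{CX} and Bazzoni's description of the tilting
heart as a perpendicular category~\cite{B2}. We use neither of them.

\section{Preliminaries}

Rings have an identity, and $\Mod R$ is the category of right $R$-modules.
For a module $T$, we write $\Add T$ (respectively $\add T$) for the direct
summands of direct sums (respectively finite direct sums) of copies of $T$.
We write $\Gen T$ for the quotients of direct sums of copies of $T$, and
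$\Cogen T$ for the submodules of products of copies of $T$.

\begin{Def}[\cite{CT}, \cite{BMT}]
A module $T\in\Mod R$ is \emph{$1$-tilting} if
\begin{enumerate}
\item[(T1)] the projective dimension of $T$ is at most $1$;
\item[(T2)] $\Ext^1_R(T,T^{(\lambda)})=0$ for all cardinals $\lambda$;
\item[(T3)] there is an exact sequence $0\to R\to T_0\to T_1\to0$ with
$T_0,T_1\in\Add T$.
\end{enumerate}
It is \emph{good} if $T_0$ and $T_1$ can be chosen in $\add T$. Two
$1$-tilting modules $T$, $T'$ are \emph{equivalent} if $\Add T=\Add T'$.
\end{Def}

Complexes are cochain complexes, and $\Ho^n$ denotes cohomology. We regard
a module as a complex in degree $0$, so that
$\Hom_{\D(R)}(M,M'[i])=\Ext^i_R(M,M')$ for modules $M$, $M'$. The only
outside results we use are the following general facts.

\begin{itemize}
\item (\cite{S}, \cite{BN}, \cite{Ke}) Every complex of modules has a
quasi-isomorphism to a $K$-injective complex with injective terms, and one
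from a $K$-projective complex with projective terms. For an
$S$-$R$-bimodule $T$, applying $H=\Hom_R(T,-)$ and $G=-\otimes_ST$ to these
resolutions defines triangle functors $\RH\colon\D(R)\to\D(S)$ and
$\LG\colon\D(S)\to\D(R)$. The functor $\LG$ is left adjoint to $\RH$. If
$I$ is $K$-injective and $\pi\colon P\to H(I)$ is a $K$-projective
resolution, the counit at $I$ is represented by the map adjoint to $\pi$,
namely
\[P\otimes_ST\to I,\qquad p\otimes t\mapsto\pi(p)(t).\]

\item A complex $C$ with cohomology only in degree $n$ is naturally
isomorphic to $\Ho^n(C)[-n]$ in the derived category. A complex $C$ with
cohomology only in degrees $-1$ and $0$ lies in a \emph{truncation
triangle}
\[\Ho^{-1}(C)[1]\to C\to\Ho^0(C)\to\Ho^{-1}(C)[2].\]

\item (\cite[Chapter~II, \S2]{V}) Let $\K$ be a thick subcategory of a
triangulated category $\D$. The morphisms with cone in $\K$ admit a
calculus of left and right fractions, and the localization at them is the
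triangulated category $\D/\K$. A triangle functor on $\D$ that vanishes on
$\K$ is the composite of $\D\to\D/\K$ with a unique triangle functor.
\end{itemize}

\section{Good $1$-tilting modules}

Every $1$-tilting module $T$ is equivalent to a good one, namely
$T\oplus T_0\oplus T_1$. The theorems of~\cite{B} assume that $T_0=T$ and
that $T_1$ is a direct summand of $T$. Such a module is good, so the
following setting includes that of~\cite{B}.

\begin{Not}\label{N:setting}
For the rest of the paper $T$ is a good $1$-tilting right $R$-module,
$S=\End_R(T)$, and
\begin{equation}\tag{a}
0\to R\to T_0\to T_1\to0
\end{equation}
is an exact sequence with $T_0,T_1\in\add T$. We put $H=\Hom_R(T,-)$ and
$G=-\otimes_ST$, and denote the unit and the counit of the derived
adjunction by
\[\eta\colon\Id_{\D(S)}\to\RH\circ\LG,\qquad
\varepsilon\colon\LG\circ\RH\to\Id_{\D(R)}.\]
For $X\in\Mod R$, let $X^*$ be the left $S$-module $\Hom_R(X,T)$. Thus
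$T^*=S$ and $R^*={}_ST$. The classes of the tilting torsion pair are
\[\T=\Ker\Ext^1_R(T,-),\qquad\F=\Ker\Hom_R(T,-).\]
\end{Not}

\begin{Lem}\label{L:basic}
The following hold.
\begin{enumerate}
\item[(1)] The sequence $0\to T_1^*\to T_0^*\to R^*\to0$ induced by
{\rm(a)} is exact, and ${}_ST$ has projective dimension at most $1$.
\item[(2)] $N\otimes_ST\in\Gen T\subseteq\T$ for every $N\in\Mod S$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The sequence is exact because $\Ext^1_R(T_1,T)=0$. The modules $T_0^*$
and $T_1^*$ are summands of finite sums of copies of $T^*=S$.

(2) Since $N$ is a quotient of some $S^{(\lambda)}$, the module
$N\otimes_ST$ is a quotient of $T^{(\lambda)}$. The functor $\Ext^1_R(T,-)$
is right exact by (T1), so it vanishes on $\Gen T$ by (T2).
\end{proof}

\section{The derived equivalence}

\begin{Thm}[{\cite[Theorem~5.1]{B}}]\label{T:derived}
Let $T$ be as in Notation~\ref{N:setting}. Let $\Sigma$ be the class of
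morphisms of $\D(S)$ that $\LG$ sends to isomorphisms, and let
$q\colon\D(S)\to\D(S)[\Sigma^{-1}]$ be the localization functor.
\begin{enumerate}
\item[(1)] The counit $\varepsilon$ is invertible.
\item[(2)] $\RH\colon\D(R)\to\D(S)$ is fully faithful.
\item[(3)] $\LG=\Theta\circ q$ for a triangle equivalence
$\Theta\colon\D(S)[\Sigma^{-1}]\to\D(R)$.
\item[(4)] $\Sigma$ admits a calculus of left fractions, and
$\D(S)[\Sigma^{-1}]$ is the quotient $\D(S)/\Ker\LG$.
\end{enumerate}
\end{Thm}

All the work is in the next lemma.

\begin{Lem}\label{L:counit}
Let $I$ be a complex of injective $R$-modules, $P$ a complex of projective
$S$-modules, and $\pi\colon P\to\Hom_R(T,I)$ a quasi-isomorphism. Then the
adjoint map $P\otimes_ST\to I$ is a quasi-isomorphism.
\end{Lem}

\begin{proof}
For $X\in\Mod R$ consider the map of complexes of abelian groups
\[c_X\colon P\otimes_SX^*\to\Hom_R(X,I),\qquad
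p\otimes f\mapsto\pi(p)\circ f.\]
It is natural in $X$. The map $c_R$ is the one in the statement, and $c_T$
is $\pi$. By additivity, $c_X$ is a quasi-isomorphism for all $X\in\add T$.
The sequence (a) gives a commutative diagram
\[\minCDarrowwidth16pt
\begin{CD}
0@>>>P\otimes_ST_1^*@>>>P\otimes_ST_0^*@>>>P\otimes_SR^*@>>>0\\
@. @VV{c_{T_1}}V @VV{c_{T_0}}V @VV{c_R}V @.\\
0@>>>\Hom_R(T_1,I)@>>>\Hom_R(T_0,I)@>>>\Hom_R(R,I)@>>>0.
\end{CD}\]
The top row is exact by Lemma~\ref{L:basic}(1), since the terms of $P$ are
projective. The bottom row is exact since the terms of $I$ are injective.
By the five lemma, applied to the long exact cohomology sequences, $c_R$ is
a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:derived}]
Statement (1) is Lemma~\ref{L:counit}, with $I$ a $K$-injective resolution
of the given complex and $\pi$ a $K$-projective resolution of $H(I)$. The
other statements are formal consequences, as
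in~\cite[Proposition~I.1.3]{GZ}. We include the argument.

A right adjoint with invertible counit is fully faithful, which gives (2).
A morphism lies in $\Sigma$ exactly when its cone lies in the thick
subcategory $\Ker\LG$. This gives (4), and a triangle functor $\Theta$ with
$\LG=\Theta q$. By (1), $\Theta(q\RH)\cong\Id$. The identity
$\varepsilon_{\LG(Y)}\circ\LG(\eta_Y)=1$ shows that $\eta_Y\in\Sigma$ for
all $Y\in\D(S)$. Hence the $q(\eta_Y)$ form an isomorphism
$\Id\cong(q\RH)\Theta$, which is natural because every morphism of the
localization has the form $q(s)^{-1}q(u)$. This proves (3).
\end{proof}

\begin{Rem}
The proof used only the sequence (a) and the exactness of its $T$-dual. It
also covers the good $n$-tilting modules of~\cite{BMT}. Indeed, suppose
that $\Ext^i_R(T,T)=0$ for all $i>0$ and that
$0\to R\to T_0\to\dots\to T_n\to0$ is exact with all $T_j\in\add T$. Cut
this into short exact sequences $0\to K_j\to T_j\to K_{j+1}\to0$, where
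$K_0=R$ and $K_n=T_n$. Dimension shifting gives $\Ext^1_R(K_{j+1},T)=0$, so
the same diagram shows that $c_{K_j}$ is a quasi-isomorphism whenever
$c_{K_{j+1}}$ is.
\end{Rem}

\section{Equivalences between classes of modules}

Fix an injective cogenerator $W$ of $\Mod R$ and put $T^d=\Hom_R(T,W)$.
Following~\cite{B}, we consider four full subcategories of $\Mod S$:
\begin{align*}
\T_{T^d}&=\{N\mid\Hom_S(N,T^d)=0\},\\
\F_{T^d}&=\Cogen T^d,\\
\E&=\{E\mid E\otimes_ST=0=\Tor_1^S(E,T)\},\\
\M&=\{N\mid\Hom_S(E,N)=0=\Ext^1_S(E,N)\text{ for all }E\in\E\}.
\end{align*}
By (T1), the functor $\RH$ sends a module to a complex with cohomology only
in degrees $0$ and $1$. By Lemma~\ref{L:basic}(1), the functor $\LG$ sends
a module to a complex with cohomology only in degrees $-1$ and $0$. In
particular, $\E$ is the class of modules in $\Ker\LG$.

\begin{Prop}\label{P:unit}
For $N\in\Mod S$ the following are equivalent.
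\begin{enumerate}
\item[(1)] The unit $\eta_N$ is invertible.
\item[(2)] $N\cong\RH(X)$ for some $X\in\D(R)$.
\item[(3)] $N\in\M$.
\end{enumerate}
\end{Prop}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then for $E\in\E$ and all $i\geq0$,
\[\Ext^i_S(E,N)\cong\Hom_{\D(R)}(\LG(E),X[i])=0.\]
This gives (3).

Assume (3). Put $X=\LG(N)$ and complete the unit to a triangle
\[N\xrightarrow{\ \eta_N\ }\RH(X)\to C\to N[1].\]
We saw in the proof of Theorem~\ref{T:derived} that $\eta_N\in\Sigma$, so
$\LG(C)=0$.

The outer terms of the truncation triangle of $X$ are $\Tor^S_1(N,T)[1]$
and $N\otimes_ST$. The functor $\RH$ sends the first into degrees $-1$ and
$0$, and the second into degree $0$, by Lemma~\ref{L:basic}(2). Thus
$\RH(X)$, and therefore also $C$, has cohomology only in degrees $-1$ and
$0$. Write the truncation triangle of $C$ as
\[A[1]\to C\to B\to A[2].\]
Since $\LG(C)=0$, we get $\LG(B)\cong\LG(A)[2]$. The left side has
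cohomology only in degrees $-1,0$, and the right side only in degrees
$-3,-2$. So both vanish, that is, $A,B\in\E$.

Now (3) gives $\Hom_S(A,N)=0=\Ext^1_S(B,N)$, whence
$\Hom_{\D(S)}(C,N[1])=0$. By adjunction, also $\Hom_{\D(S)}(C,\RH(X))=0$.
Applying $\Hom_{\D(S)}(C,-)$ to the first triangle, we find
$\Hom_{\D(S)}(C,C)=0$. Hence $C=0$, and (1) holds.
\end{proof}

\begin{Thm}[{\cite[Theorem~4.5]{B}}]\label{T:modules}
Let $T$ be as in Notation~\ref{N:setting}.
\begin{enumerate}
\item[(1)] $\Hom_R(T,-)$ and $-\otimes_ST$ are quasi-inverse equivalences
between $\T$ and $\Y=\F_{T^d}\cap\M$.
\item[(2)] $\Ext^1_R(T,-)$ and $\Tor^S_1(-,T)$ are quasi-inverse
equivalences between $\F$ and $\X=\T_{T^d}\cap\M$.
\end{enumerate}
\end{Thm}

\begin{proof}
For $i\in\{0,1\}$ put
\begin{align*}
\A_i&=\{M\in\Mod R\mid\Ext^{1-i}_R(T,M)=0\},\\
\B_i&=\{N\in\M\mid\Tor^S_{1-i}(N,T)=0\}.
\end{align*}
Thus $\A_0=\T$ and $\A_1=\F$.

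Let $M\in\A_i$ and $N=\Ext^i_R(T,M)$. Then $N\cong\RH(M[i])$, so $N\in\M$
by Proposition~\ref{P:unit}, and the counit gives $\LG(N)\cong M[i]$.
Taking cohomology, we get $N\in\B_i$ and $\Tor^S_i(N,T)\cong M$.

Conversely, let $N\in\B_i$ and $M=\Tor^S_i(N,T)$. Then $\LG(N)\cong M[i]$,
and by Proposition~\ref{P:unit} the unit gives $N\cong\RH(M[i])$. Taking
cohomology, we get $M\in\A_i$ and $N\cong\Ext^i_R(T,M)$.

These isomorphisms are natural, being induced by $\varepsilon$ and $\eta$.
So $\Ext^i_R(T,-)$ and $\Tor_i^S(-,T)$ are quasi-inverse equivalences
between $\A_i$ and $\B_i$. It remains to identify $\B_1$ and $\B_0$.

We have $\B_1=\X$, because $\Hom_S(N,T^d)\cong\Hom_R(N\otimes_ST,W)$ and
$W$ is a cogenerator.

Every module in $\B_0$ is isomorphic to some $H(M)$, and an embedding of
$M$ in $W^\lambda$ embeds $H(M)$ in $H(W^\lambda)\cong(T^d)^\lambda$. Thus
$\B_0\subseteq\Y$. On the other hand, the injective module $W^\lambda$ lies
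in $\A_0$, so $(T^d)^\lambda\in\B_0$ for all $\lambda$. The functor
$\Tor^S_1(-,T)$ is left exact by Lemma~\ref{L:basic}(1), so it vanishes on
$\Cogen T^d$. Thus $\Y\subseteq\B_0$.
\end{proof}

\begin{Rem}
The proof of Proposition~\ref{P:unit} shows that $\Ext^i_S(\E,\M)=0$ for
all $i\geq0$. So $\M$ is unchanged if its definition is made to include the
higher Ext groups. Also, Theorem~\ref{T:modules}(1) and
Lemma~\ref{L:basic}(2) give back the equality $\T=\Gen T$ of~\cite{CT}. We
did not need this equality, nor the fact, proved in~\cite{B}, that $T^d$ is
a partial cotilting module with torsion pair $(\T_{T^d},\F_{T^d})$.
\end{Rem}

\end{document}
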